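\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{Betti numbers of the geometric $\D$-module\\ of an arbitrary hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
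\maketitle

\begin{abstract}
Arcadias computed the Betti numbers of the minimal bifiltered free resolution of $\D_{x,t}f^s$ when $f$ is quasi homogeneous and has an isolated singularity. We remove both hypotheses: for every germ $f$, we express the Betti numbers and the shifts through a Koszul complex of the commutative ring $\gr^F(\D[s]f^s)$. For a class containing locally quasi homogeneous free divisors and tame arrangements, they are read off from the logarithmic forms. For isolated singularities with $\mu-\tau=1$ we obtain a closed formula, which depends only on the dimension and the corank. We also prove the converse of Arcadias's theorem in every dimension: among isolated singularities, each of $\beta_1$ and $\beta_2$ is minimal exactly in the quasi homogeneous case. For the other curves and surfaces we find the optimal lower bound on every Betti number.
\end{abstract}

\section*{Introduction}

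The ranks in a minimal free resolution are among the basic invariants of a graded module. Oaku and Takayama \cite{OT}, and Granger and Oaku \cite{GO} in the analytic setting, defined such resolutions for $\D$-modules carrying both the order filtration $F$ and a $V$-filtration.

Arcadias \cite{A} applied this theory to singularities. Let $f\in\cO=\C\{x_1,\dots,x_n\}$ be a nonzero germ vanishing at $0$, with $n\geq2$, and let $N_f=\D_{x,t}f^s$. The Betti numbers $\beta_i$ of $N_f$ are analytic invariants of the hypersurface $f=0$. We write $\beta_f(T)=\sum\beta_iT^i$. By the main theorem of \cite{A}, if $f$ is quasi homogeneous with an isolated singularity, then $\beta_i=\beta_i^0$, where
\begin{equation}\label{qh}
\begin{gathered}
\beta^0_0=1,\qquad \beta^0_1=\tbinom{n+1}{2}+2,\qquad \beta^0_2=2\tbinom{n+1}{3}+n+1,\\
\beta^0_i=(i-2)\tbinom{n+2}{i+1}+2\tbinom{n+1}{i+1}\quad(i\geq3).
\end{gathered}
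\end{equation}
For the other isolated singularities, it is shown there that the regularity is positive, that $\beta_1>n+1$, and that $\beta_1\geq 6$ if $n=2$. The application in the sequel \cite{A2} again concerns quasi homogeneous isolated singularities, and we know of no formula for $\beta_f$ for other singular hypersurfaces.

In section 1 we attach to any bifiltered module a module with the same Betti numbers over a commutative ring. The reduction in \cite[\S1.5]{A} requires $F_{d,k}=F_d\cap V_k$. Ours has one more variable and needs no hypothesis.

In section 2 the germ $f$ is arbitrary. We show that the $V$-shifts of $N_f$ are $0$ or $1$, and we determine the Betti numbers with their shifts (Theorem \ref{general}). In particular
\[
\beta_f(T)=(1+T)\Big(b_f(T)+\sum_{d=0}^n\epsilon_dT^d-(1+T)^m\Big).
\]
Here $b_f$ is the Betti polynomial of $\D[s]f^s$, $m$ is the rank at $0$ of the logarithmic vector fields, and $\epsilon_d$ counts the relations among $\binom nd$ explicit Koszul classes. If the Rees algebra of the jacobian ideal has regularity zero, everything is expressed by logarithmic forms (Theorem \ref{linear}).

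In section 3 the singularity is isolated, with Milnor number $\mu$ and Tjurina number $\tau$. Formula (\ref{qh}) is the case $\mu=\tau$. Theorem \ref{one} gives $\beta_f$ for $\mu-\tau=1$. The Betti numbers are then $1,6,8,3$ for curves, and $1,9,17,12,3$ or $1,11,20,14,4$ for surfaces. By Theorem \ref{lower}, whenever $f$ is not quasi homogeneous,
\[
\beta_1>\beta_1^0,\qquad \beta_2>\beta_2^0,\qquad
\beta_i\geq\beta_i^0-\frac{\mu-\tau}{\tau}\binom{n+1}{i}\quad(i\geq3),
\]
and $1,6,8,3$ and $1,9,17,12,3$ are the optimal lower bounds for $n=2$ and $n=3$. We have not been able to remove the error term when $n\geq4$ and $i\geq3$.

The Koszul homology of Rees algebras is a classical tool \cite{HSV,Tr}. It was applied to $\D[s]f^s$ by Walther \cite{W}, through an approximation complex, and by \`Alvarez Montaner and Planas-Vilanova \cite{AP}, who study the first homology module. The study of the annihilators of $f^s$ according to their degree in $s$ goes back to Yano \cite{Y}. For Betti numbers of almost complete intersections in general, see \cite{Du}.

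\section{Minimal resolutions and Koszul homology}

\subsection{Complexes of $\cO$-modules}

Let $\m$ be the maximal ideal of $\cO$. Complexes are graded homologically, and $L[d]$ is the module $L$ placed in degree $d$. For a bounded complex $C$ of finite $\cO$-modules we put
\[
\Tor_i(C)=\Tor_i^{\cO}(C,\C),\qquad b_i(C)=\dim\Tor_i(C),\qquad P_C=\sum b_i(C)T^i .
\]
The $b_i(C)$ are the ranks of the minimal free complex quasi-isomorphic to $C$. The minimal number of generators of a module $L$ is denoted by $\nu(L)$.

Morphisms are taken in the derived category. If $L$ is free, a morphism $L[d]\to C$ is determined by its effect on $H_d$. If $C$ has no homology in degrees $<d$ and $C'$ has none in degrees $>d$, then
\begin{equation}\label{hom}
\mathrm{Hom}(C,C')=\mathrm{Hom}(H_dC,H_dC').
\end{equation}

\subsection{A commutative model for every bifiltered module}

Put $F_{d,k}\D_{x,t}=F_d\cap V_k$, where $V$ is the filtration along $t=0$. Let $N$ be a $\D_{x,t}$-module with a good bifiltration, and let $\mathcal L_\bullet\to N$ be its minimal bifiltered free resolution \cite[\S1.4]{A}. This resolution is exact on each $F_{d,k}$. Minimality means that the induced matrices over
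\[
\mathrm{bigr}\,\D_{x,t}=\bigoplus F_{d,k}/(F_{d-1,k}+F_{d,k-1})
\]
have entries in the bigraded maximal ideal. Let $\beta_{i,d,k}$ be the number of basis elements of $\mathcal L_i$ with $F$-shift $d$ and $V$-shift $k$. Define
\[
\widetilde N=\bigoplus_{d,k}F_{d,k}N/F_{d-1,k}N .
\]
This is a module over the commutative domain
$\widetilde\D_{x,t}=\C\{x,tu\}[t,u,\xi_1,\dots,\xi_n,\zeta]$.
Here $\xi_i,\zeta,t,u$ are the classes of $\partial_{x_i},\partial_t,t,1$ in bidegrees $(1,0)$, $(1,1)$, $(0,-1)$, $(0,1)$.

\begin{prop}\label{model}
$\beta_{i,d,k}$ is the dimension of the Koszul homology $H_i(x,\xi,\zeta,t,u;\widetilde N)$ in bidegree $(d,k)$.
\end{prop}

\paragraph{Proof}
By exactness on each $F_{d,k}$, the complex $\widetilde{\mathcal L}_\bullet$ is a free resolution of $\widetilde N$. We have $\widetilde\D_{x,t}/(u)=\mathrm{bigr}\,\D_{x,t}=\cO[t,\xi,\zeta]$. Hence $u,t,\zeta,\xi,x$ is a regular sequence with quotient $\C$, and the differentials of $\widetilde{\mathcal L}_\bullet\otimes\C$ vanish. Both numbers are therefore equal to $\dim\Tor_i^{\widetilde\D_{x,t}}(\widetilde N,\C)_{d,k}$. $\square$

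\section{The geometric module of an arbitrary hypersurface}

\subsection{The complexes $C_d$}

Put $f_0=f$, $f_i=\partial f/\partial x_i$, $J=(f_1,\dots,f_n)$ and $I=(f_0,\dots,f_n)$. Let $S=\gr^F\D[s]=\cO[\xi_0,\dots,\xi_n]$, where $\xi_0=s$, and let
\[
M=\gr^F(\D[s]f^s)=S/\cA,\qquad \cA=\gr^F(\mathrm{ann}_{\D[s]}f^s).
\]
The substitution $\xi_j\mapsto f_j$ gives a surjection from $M$ to the Rees algebra $\cR(I)=\bigoplus I^d$ \cite[\S2.2.2]{A}. It is bijective in degrees $0$ and $1$, because $\delta-vs$ kills $f^s$ whenever $\delta$ is a vector field with $\delta(f)=vf$.

Let $E$ be a vector space with basis $e_0,\dots,e_n$, and let $E'$ be the span of $e_1,\dots,e_n$. We identify $\Theta^d=\cO\otimes\Lambda^dE'$ with the module of $d$-vector fields. Let $K=\cO\otimes\Lambda E$ be the Koszul complex with $\partial e_j=f_j$, and let $Z_d\subset K_d$ be its cycles.

\emph{Notation: } $C_d$ is the part of degree $d$ of the Koszul complex of $\xi_0,\dots,\xi_n$ on $M$:
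\[
C_d:\quad 0\to M_0\otimes\Lambda^dE\to M_1\otimes\Lambda^{d-1}E\to\cdots\to M_d\to0 .
\]

Thus $b_i(C_d)=\dim\Tor^S_i(M,\C)_d$, and $b_f=\sum_dP_{C_d}$ is the Betti polynomial of the filtered module $\D[s]f^s$. Since $M_0=\cO$ and $M_1=I$, we have $H_d(C_d)=Z_d$. Define chain maps
\[
\Theta^d[d]\xrightarrow{\ \alpha_d\ }C_d\xrightarrow{\ \pi_d\ }\Theta^d[d],
\qquad \alpha_d(\eta)=\partial(e_0\wedge\eta),\qquad \pi_d(\eta+e_0\wedge\eta')=\eta ,
\]
where $\eta\in\Theta^d$ and $\eta'\in\Theta^{d-1}$. Then $\pi_d\alpha_d=f$. Moreover $\pi_d$ maps $Z_d$ isomorphically onto the module $\{\eta\in\Theta^d:\partial\eta\in f\Theta^{d-1}\}$ of logarithmic $d$-vector fields.

Let $\epsilon_d$ be the dimension of the kernel of $\Tor_d(\alpha_d):\Lambda^dE'\to\Tor_d(C_d)$. Let $m$ be the dimension of the space of values at $0$ of logarithmic vector fields.

\subsection{Betti numbers and shifts of $N_f$}

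We write $N=N_f=\bigoplus_{j\geq0}\cO\,\partial_t^jf^s$, with the bifiltration $F_{d,k}N=F_{d,k}(\D_{x,t})f^s$.

\begin{lemme}\label{filt}
\begin{enumerate}
\item $F_{d,0}N=F_d(\D[s])f^s$, where $s=-\partial_tt$.
\item For $k\leq0$, the map $t:F_{d,k}N\to F_{d,k-1}N$ is bijective.
\item For $d,k\geq0$, we have $F_{d,k+1}N=\cO f^s\oplus\partial_tF_{d-1,k}N$.
\end{enumerate}
\end{lemme}

\paragraph{Proof}
Since $g(x,t)f^s=g(x,f)f^s$, we have
\[
F_{d,k}N=\sum_{|\gamma|+j\leq d}\partial_x^\gamma\,\partial_t^j\,t^{\max(j-k,0)}\,\cO f^s .
\]
This gives 1, as $\partial_t^jt^j=(-1)^js(s-1)\cdots(s-j+1)$. For 2, note that $t$ is injective on $N$ and that $F_{d,k-1}\D_{x,t}=tF_{d,k}\D_{x,t}$ for $k\leq0$. In the sum giving $F_{d,k+1}N$, the terms with $j\geq1$ add up to $\partial_tF_{d-1,k}N$. Those with $j=0$ lie in $\cO f^s+\partial_tF_{d-1,0}N$, because $\partial_{x_i}f^s=-\partial_tf_if^s$. This proves 3. $\square$

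\begin{theo}\label{general}
Let $0\neq f\in\m$. Then $\beta_{i,d,k}=0$ for $k\neq0,1$, and
\[
\beta_{i,d,0}=b_i(\Cone\alpha_d),\qquad\beta_{i,d,1}=b_i(\Cone\pi_d).
\]
Explicitly,
\begin{align*}
\textstyle\sum_i\beta_{i,d,0}T^i&=P_{C_d}-\tbinom ndT^d+(1+T)\,\epsilon_dT^d,\\
\textstyle\sum_i\beta_{i,d,1}T^i&=TP_{C_d}+\tbinom ndT^d-(1+T)\tbinom mdT^d .
\end{align*}
Consequently $\beta_f=(1+T)\big(b_f+\sum_d\epsilon_dT^d-(1+T)^m\big)$, and $N_f$ has the same $F$-regularity as $\D[s]f^s$.
\end{theo}

\paragraph{Proof}
Fix $d$. Let $X_k$ be the part of bidegree $(d,k)$ of the Koszul complex of $\xi_1,\dots,\xi_n,\zeta$ on $\widetilde N$.

Let $k\geq1$. By Lemma \ref{filt}, $\zeta:\widetilde N_{\bullet,k-1}\to\widetilde N_{\bullet,k}$ is injective, and its cokernel is $\cO$, placed in $F$-degree $0$. So we have quasi-isomorphisms $X_k\to\Theta^d[d]$, and they are compatible with $u:X_k\to X_{k+1}$.

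For $k\leq0$, the same lemma shows that $t:X_k\to X_{k-1}$ is an isomorphism. It also identifies $\zeta:\widetilde N_{\bullet,-1}\to\widetilde N_{\bullet,0}$ with $-s:M\to M$, so that $X_0\simeq C_d$.

Under these identifications, $u:X_0\to X_1$ becomes $\pi_d$. The map $t:X_1\to X_0$ becomes a morphism $\Theta^d[d]\to C_d$. Its composite with $\pi_d$ is $f$, since $tu-f$ kills the cyclic module $\widetilde N$. As $\pi_d$ is injective on $H_d$, this morphism is $\alpha_d$.

The part of bidegree $(d,k)$ of the Koszul complex of $\xi,\zeta,t,u$ is the total complex $Y_k$ of the square
\[
\begin{array}{ccc}
X_k&\xrightarrow{\ u\ }&X_{k+1}\\
{\scriptstyle t}\downarrow&&\downarrow{\scriptstyle t}\\
X_{k-1}&\xrightarrow{\ u\ }&X_k ,
\end{array}
\]
and $\beta_{i,d,k}=b_i(Y_k)$ by Proposition \ref{model}. If $k\geq1$, the top row is a quasi-isomorphism, so $Y_k$ reduces to the cone of the bottom row. This cone is acyclic for $k\geq2$ and is $\Cone\pi_d$ for $k=1$. If $k\leq0$, the left column is an isomorphism, so $Y_k$ reduces to the cone of the right column. This cone is acyclic for $k\leq-1$ and is $\Cone\alpha_d$ for $k=0$.

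The explicit formulas follow from the long exact sequences, once we know that $\Tor_d(\pi_d)$ has rank $\binom md$. Compute $\Tor(C_d)$ with the Koszul complex of $x_1,\dots,x_n,\xi_0,\dots,\xi_n$ on $M$. Let $G\supset E$ be the span of these variables, and let $L\subset E$ be the space of values at $0$ of the elements of $Z_1$. Then $L$ is the space of linear parts of the elements of $\cA$. Let $z_0\in\Lambda^dG$ be the constant term of a Koszul cycle. Read modulo the square of the maximal ideal, the cycle condition says that $z_0$ maps to zero in $\Lambda^{d-1}G\otimes G/L$. Hence $z_0\in\Lambda^dL$. Conversely, products of elements of $Z_1$ produce all of $\Lambda^dL$. So the image of $\Tor_d(\pi_d)$ is $\Lambda^d(\pi_1L)$, and $\dim\pi_1L=m$. $\square$

\subsection{The case of regularity zero}

The Rees algebra $\cR(I)$ has \emph{regularity zero} if $H_i(\xi_0,\dots,\xi_n;\cR(I))_d=0$ for all $i<d$. This holds when $I$ is generated by a $d$-sequence \cite{HSV,Tr}. As usual, $\Omega^j(\log f)$ is the module of forms $\theta\in f^{-1}\Omega^j$ such that $df\wedge\theta$ is holomorphic.

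\begin{theo}\label{linear}
If $\cR(I)$ has regularity zero, then $\mathrm{reg}_FN_f=0$ and
\[
\beta_{i,d,0}=b_{i-d}\left(\frac{\Omega^{n-d}(\log f)}{\Omega^{n-d}}\right),\qquad
\beta_{i,d,1}=b_{i-d}\left(\frac{f^{-1}\Omega^{n-d}}{\Omega^{n-d}(\log f)}\right).
\]
\end{theo}

\paragraph{Proof}
The vanishing for $i=1$ says that the ideal of $\cR(I)$ is generated in degree $1$. Hence $M=\cR(I)$ and $C_d\simeq Z_d[d]$. Contraction with $dx_1\wedge\dots\wedge dx_n/f$ turns $\alpha_d$ and $\pi_d$ into the inclusions $\Omega^{n-d}\subset\Omega^{n-d}(\log f)\subset f^{-1}\Omega^{n-d}$. Now apply Theorem \ref{general}. $\square$

\medskip
Suppose that $f$ is tame, Saito-holonomic and strongly Euler-homogeneous. Then $I=J$. By \cite[Theorem 1.1]{W}, the symmetric algebra of $J$ is a domain, so it equals $\cR(I)$, and it has a resolution with terms $L_i\otimes_{\cO}\cO[\xi_1,\dots,\xi_n](-i)$, where the $L_i$ are $\cO$-modules. Hence $\cR(I)$ has regularity zero. Besides quasi homogeneous isolated singularities, Theorem \ref{linear} thus covers tame hyperplane arrangements and locally quasi homogeneous free divisors.

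\begin{cor}
For a reduced locally quasi homogeneous free divisor,
\[
\beta_f=2(1+T)^{n+1}-(1+T^{n-m})(1+T)^{m+1}.
\]
\end{cor}

\paragraph{Proof}
Each $Z_d$ is free of rank $\binom nd$, so $b_f=(1+T)^n$. The map $\alpha_d$ is the $(n-d)$-th exterior power of $\Omega^1\to\Omega^1(\log f)$, which has rank $m$ at $0$. So $\epsilon_d=\binom nd-\binom m{n-d}$. $\square$

\section{Isolated singularities beyond quasi-homogeneity}

From now on $f\in\m^2$ has an isolated critical point. Put $\fa=(J:f)$, so that $\dim\cO/\fa=\mu-\tau$. By \cite{Sa}, $f$ is quasi homogeneous in suitable coordinates if and only if $\fa=\cO$.

Logarithmic vector fields vanish at the singular point, so $m=0$. Theorem \ref{general} gives $\beta_i=q_i+q_{i-1}$, where
\begin{equation}\label{q}
q_0=1,\qquad q_i=\epsilon_i+\sum_{d\geq1}b_i(C_d)\quad(i\geq1).
\end{equation}
The numbers (\ref{qh}) satisfy $\beta^0_i=q^0_i+q^0_{i-1}$, where
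\[
q^0_0=1,\qquad q_1^0=\tbinom{n+1}2+1,\qquad q_i^0=\tbinom n{i+1}+(i-1)\tbinom{n+1}{i+1}\quad(i\geq2).
\]

We have $H_0(K)=\cO/I$ and $H_i(K)=0$ for $i\geq2$. The coefficient of $e_0$ identifies $\omega:=H_1(K)$ with $\fa/J=\mathrm{Hom}(\cO/I,\cO/J)$. This is the injective hull of $\C$ over $\cO/I$, and it has length $\tau$. Let $\cI\subset\Lambda E=\Tor(K)$ be the image of $\Tor(\omega[1])$. It is also the kernel of $\Lambda E\to\Tor(\cO/I)$.

We shall use three standard facts.
\begin{enumerate}
\item[(a)] If $\fb\subset\cO$ is $\m$-primary and $\cO/\fb$ is Gorenstein, then $\nu(\fb)\neq n+1$ \cite{Ku}.
\item[(b)] If $g$ and $h$ are systems of parameters with $g_i=\sum b_{ij}h_j$, then $(g):(h)=(g,\det(b_{ij}))$ \cite[Corollary 2.3.10]{BH}.
\item[(c)] Along a nonconstant arc through $0$, the order of $J$ is finite and $\ord f>\ord J$. This is the chain rule.
\end{enumerate}

\subsection{Reduction to complexes of finite length}

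For $d\geq2$, let $C'_d=C_d/Z_d[d]$. Let $K_{\leq d}$ be the subcomplex of $K$ formed by the terms of degree at most $d$. The substitution $\xi_j\mapsto f_j$ maps $C_d$ to $K_{\leq d}$, and the projection $K\to K_{\leq d}/Z_d[d]$ is a quasi-isomorphism. We get a morphism $\kappa_d:C'_d\to K$. Let $\cJ(d)\subset\Lambda E$ be the image of $\Tor(\kappa_d)$, and let $\omega_d\subset\omega$ be the image of $H_1(\kappa_d)$.

Let $\fa_d$ be the ideal formed by the coefficients of $s^d$ in the elements of $\cA_d$. Then $\fa=\fa_1\subset\fa_2\subset\cdots$, and $\fa_d=\cO$ for large $d$ by \cite[Theorem 6.3]{Ka}.

\begin{prop}\label{finite}
Let $d\geq2$. The homology of $C'_d$ has finite length, and
\begin{gather*}
P_{C_d}=P_{C'_d}+\sum_{i\geq d}\Big(\tbinom{n+1}{i+1}-(1+T)\dim\cJ(d)_{i+1}\Big)T^i,\\
\epsilon_d=\dim\big(\cJ(d)_{d+1}\cap e_0\wedge\Lambda^dE\big).
\end{gather*}
The morphism $\kappa_d$ factors through $\omega_d[1]$, and $\sum_{d\geq2}\dim\omega_d\leq\mu-\tau$.
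\end{prop}

\paragraph{Proof}
The ring $M$ lies between the symmetric algebra and the Rees algebra of $I$. At a non-maximal prime of $\cO$, the ideal $I$ is the unit ideal, so $C_d=K_{\leq d}$ there and $C'_d$ is acyclic.

The complex $\cdots\to K_{d+2}\to K_{d+1}$ is the minimal resolution of $Z_d$. Hence $\Tor_i(Z_d[d])=\Lambda^{i+1}E$ for $i\geq d$. Compare the exact sequence $0\to Z_d[d]\to C_d\to C'_d\to0$ with the same sequence for $K_{\leq d}$. This shows that the connecting map $\Tor_{i+1}(C'_d)\to\Lambda^{i+1}E$ is $\pm\Tor_{i+1}(\kappa_d)$. Both formulas follow, the second because $\alpha_d(\eta)=\partial(e_0\wedge\eta)$.

Since $H_0(C'_d)=0$, the factorization follows from (\ref{hom}). We have $H_1(C'_d)=\cA_d/S_1\cA_{d-1}$, and $\kappa_d$ sends the class of $as^d+\sum_{j\geq1}\xi_jp_j$ to $af^{d-1}\in\fa/J$. So $\omega_d$ is a quotient of $\fa_d/\fa_{d-1}$, which gives the last inequality. $\square$

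\medskip
\emph{In the rest of section 3, $f$ is not quasi homogeneous.} Then $Z_1\subset\m K_1$, so $f_0,\dots,f_n$ generate $I$ minimally. It follows that $\cI_1=0$, that $\nu(\omega)\geq2$ by (a), and that
\[
b_i(C_1)=b_{i+1}(\cO/I)\quad(i\geq1).
\]

\subsection{Annihilators of order two}

Let $\Res(g)$ be the Grothendieck residue of $g\,dx/(f_1\cdots f_n)$. The pairing $\Res(gg')$ is nondegenerate on $\cO/J$ \cite[Chapter 5]{GH}. Part 2 of the next lemma is the leading term of a known identity for K.~Saito's higher residue pairing. We give a direct proof.

\begin{lemme}\label{res}
Let $\delta,\eta$ be vector fields with $\delta(f)=vf$ and $\eta(f)=wf$. Then
\begin{enumerate}
\item $\dv\delta\in\m$,
\item $\Res(v\dv\eta+w\dv\delta)=n\Res(vw)$.
\end{enumerate}
\end{lemme}

\paragraph{Proof}
1. We use the Jordan decomposition, as in \cite{Sa}. The semisimple parts of $\delta$ on the rings $\cO/\m^k$ define a formal vector field $\sigma$. It has the same trace as $\delta$ on $\m/\m^2$. It preserves $(f)$ and acts on $(f)/\m f$ by $v(0)=0$. So the component $g$ of $f$ in the kernel of $\sigma$ generates $(f)$ in the completion of $\cO$. The partial derivatives $g_i$ form a regular sequence, so $\sigma$ is a combination of the fields $g_i\partial_{x_j}-g_j\partial_{x_i}$. Hence $\dv\sigma\in(g_1,\dots,g_n)$, and the trace is zero.

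2. Write $\delta=\sum\delta_j\partial_{x_j}$ and $\eta=\sum\eta_j\partial_{x_j}$. The Lie derivative of $w\,dx/(f_1\cdots f_n)$ along $\delta$ is the exact form
\[
\Big(\delta(w)+w\dv\delta-\sum_i\frac{w\,\delta(f_i)}{f_i}\Big)\frac{dx}{f_1\cdots f_n},
\]
so its integral over the residue cycle vanishes. Differentiating $\delta(f)=vf$ gives
\[
w\,\delta(f_i)=vwf_i+\sum_j\Big(\eta_j\frac{\partial v}{\partial x_i}-w\frac{\partial\delta_j}{\partial x_i}\Big)f_j .
\]
A term with $j\neq i$ gives a form without pole along $f_j=0$, and contributes nothing. Therefore
\[
\Res\big(\delta(w)-\eta(v)+2w\dv\delta-nvw\big)=0.
\]
Exchange $(\delta,v)$ with $(\eta,w)$ and add the two identities. $\square$

\begin{prop}\label{two}
$\fa_2\neq\fa$.
\end{prop}

\paragraph{Proof}
Since $f\notin J$, the socle of $\cO/J$ is generated by an element $w=af$, with $a\notin\fa$. Choose $\eta$ with $\eta(f)=wf$. The cycle $we_0-\eta$ spans the socle of $\omega$.

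The natural map $\omega\to K_1/IK_1$ takes values in $\m K_1/IK_1$. It is not injective, for otherwise it would split, $\omega$ being an injective $\cO/I$-module. So it kills the socle, and the coefficients $\eta_i$ lie in $I$.

Since $\m w\subset J$, Lemma \ref{res} gives $\Res(v\dv\eta)=0$ for all $v\in\fa$. Hence $\dv\eta\in(J:\fa)=I$.

We have $\partial_tff^s=-sf^s$ and $\partial_tf_if^s=-\partial_{x_i}f^s$. So for each $g\in I$ there is $Q_g\in F_1\D[s]$ with $\partial_tgf^s=Q_gf^s$. Now
\[
\sum_i\partial_{x_i}\partial_t\eta_if^s=\partial_t(\dv\eta)f^s-\partial_t^2af^2f^s .
\]
Thus $as(s-1)+\sum_i\partial_{x_i}Q_{\eta_i}-Q_{\dv\eta}$ kills $f^s$, and $a\in\fa_2$. $\square$

\medskip
\emph{Notation: } $H=H_1(C_2)$, so that $C'_2\simeq H[1]$. We put $\fc=\mathrm{ann}_{\cO}H$ and $\cJ=\cJ(2)$. Contraction by a linear form $\lambda$ on $E$ is denoted by $\iota_\lambda$.

\begin{lemme}\label{H}
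\begin{enumerate}
\item The map $H\to\omega$ is injective, $H\simeq\fa_2/\fa\neq0$, and $I\subset\fc\subset\m$.
\item Let $\psi:\Lambda E\to\Tor(\cO/\fc)$ be the algebra map sending $e_j$ to the class of $f_j$ in $\fc/\m\fc$. Then $\cJ$ is the orthogonal of $\ker\psi$ for the exterior product with values in $\Lambda^{n+1}E$.
\item $\iota_\lambda\cJ\subset\cI$ for every $\lambda$. In particular $\cJ_2=0$.
\item If $\fa_2=\cO$, then $C'_d$ is acyclic for $d\geq3$.
\end{enumerate}
\end{lemme}

\paragraph{Proof}
Put $S'=\cO[\xi_1,\dots,\xi_n]$.

1. Let $p=as^2+\ell s+\ell'\in\cA_2$, with $\ell,\ell'\in S'$, and suppose that $a\in\fa$. We must show that $p\in S_1\cA_1$. Subtracting an element of $s\cA_1$, we may assume $a=0$. Then $f\ell(f_1,\dots,f_n)\in J^2$. As $J/J^2$ is free over $\cO/J$, the coefficients of $\ell$ lie in $\fa$, and we may also assume $\ell=0$. Finally $\ell'\in S_1\cA_1$, because $J$ is of linear type. The rest follows from Proposition \ref{two}.

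2. Apply $\mathbf R\mathrm{Hom}(-,\cO)[n+1]$ to $\kappa_2$. The complex $K$ is self-dual by means of the exterior product. We get a morphism $K\to\mathrm{Ext}^n(H,\cO)$, which is onto on $H_0$ by part 1. So it can be identified with the natural map $K\to\cO/\fc$. Hence $\Tor(\kappa_2)$ is the transpose of $\psi$.

3. The elements of $H$ are represented by cycles in $IK_1$. So the composite $H[1]\to K\xrightarrow{\iota_\lambda}K[1]\to(\cO/I)[1]$ is zero. Apply $\Tor$, and recall that $\cI_1=0$.

4. The image of $S'$ in $M$ is $\cR(J)$. If $\fa_2=\cO$, then $M=S'+S's$, and we have surjections
\[
(S'/\fa S')(-1)\xrightarrow{\ s\ }M/\cR(J)\longrightarrow\cR(I)/\cR(J).
\]
The composite is injective because $\gr_J\cO=S'/JS'$. So the first map is an isomorphism. The Eagon--Northcott resolution \cite[\S3.1.1]{A} shows that $H_i(\xi_1,\dots,\xi_n;\cR(J))_d=0$ for $i<d$. It follows that $H_i(\xi_1,\dots,\xi_n;M)_d=0$ for $i<d$ and $d\geq2$. Taking the cone of $s$, we get $H_i(C_d)=0$ for $i<d$ and $d\geq3$. $\square$

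\subsection{Annihilators of order one}

Since $\Tor_2(\cO/I)=Z_1/\m Z_1$, we have $\cI_2=\{w\in\Lambda^2E:\partial w\in\m Z_1\}$. Hence
\begin{equation}\label{b1}
b_1(C_1)=\nu(\omega)+\tbinom{n+1}2-\dim\cI_2,\qquad\epsilon_1=\dim(\cI_2\cap e_0\wedge E).
\end{equation}

\begin{lemme}\label{der}
\begin{enumerate}
\item $\cI\wedge\cI=0$. Either $\cI_2=e\wedge U$ with $e\in E$ and $U\subset E$, or $\cI_2=\Lambda^2U$ with $\dim U=3$.
\item $b_1(C_1)+\epsilon_1\geq q_1^0$.
\end{enumerate}
\end{lemme}

\paragraph{Proof}
1. The product $\omega[1]\otimes^{\mathbf L}\omega[1]\to K\otimes K\to K$ is zero by (\ref{hom}). So $\cI\wedge\cI=0$, and every element of $\cI_2$ is decomposable. The two cases are the two classical types of linear spaces contained in a Grassmannian of lines.

2. By (\ref{b1}), we must show that $\nu(\omega)>\dim\cI_2-\epsilon_1$. We may assume that $\cI_2\not\subset e_0\wedge E$.

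Let $\lambda$ be a general linear form with $\lambda(e_0)=0$. The ideal $J'=(f,g_2,\dots,g_n)$ generated by $\partial(\ker\lambda)$ is $\m$-primary. Put $\fb=(J':I)=\lambda(Z_1)$. Then $\fb/J'\simeq\omega$. Moreover $\cO/\fb\simeq I/J'$ embeds in $\cO/J'$, so it is Gorenstein.

A vector $v\in\ker\lambda$ satisfies $\partial v\in\m\fb$ if and only if $v\in\iota_\lambda\cI_2$. One direction follows from $\partial\iota_\lambda=-\iota_\lambda\partial$. For the other, let $\partial v\in\m\fb$ and choose $e'$ with $\lambda(e')=1$. Modulo $\m Z_1$, the cycle $\partial(e'\wedge v)$ is a syzygy of the regular sequence generating $J'$. So $e'\wedge v-w'\in\cI_2$ for some $w'\in\Lambda^2\ker\lambda$. We conclude that
\begin{equation}\label{nu}
\nu(\omega)=\nu(\fb)-n+\dim\iota_\lambda\cI_2 .
\end{equation}

We claim that $\nu(\fb)\geq n+2$ or $e_0\in\iota_\lambda\cI_2$. If not, (a) gives $\fb=(f,h_2,\dots,h_n)$. After adding multiples of $f$ to the $g_i$, we can write $g_i=\sum b_{ij}h_j$. By (b),
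\[
I=(J':\fb)=(f,g_2,\dots,g_n,\Delta),\qquad\Delta=\det(b_{ij}).
\]
By (c), $\Delta$ does not vanish identically on any branch of the curve $g_2=\dots=g_n=0$. So $\Delta$ is a nonzerodivisor modulo $(g_2,\dots,g_n)$. Cramer's rule then gives $h_j\in(g_2,\dots,g_n)$ for all $j$. Hence $\fb=J'$ and $\omega=0$, which is absurd.

Suppose that $\cI_2=e\wedge U$. Then $e\notin\C e_0$, so $\lambda(e)\neq0$ and $\dim\iota_\lambda\cI_2=\dim\cI_2$. If $\nu(\fb)\geq n+2$, we are done by (\ref{nu}). Otherwise $e\wedge e_0\in\cI_2$, so $\epsilon_1\geq1$ and we are done again.

Suppose that $\cI_2=\Lambda^2U$. Then $\iota_\lambda\cI_2$ is a plane in $U$. If $\nu(\fb)\geq n+2$, then $\nu(\omega)\geq4$. Otherwise $e_0\in U$, and $\dim\cI_2-\epsilon_1=1<\nu(\omega)$. $\square$

\subsection{Betti numbers when $\mu-\tau=1$}

\begin{theo}\label{one}
Suppose that $\mu-\tau=1$, and let $r$ be the corank of the Hessian of $f$ at $0$. Put $\chi=1$ if $r=2$ and $\chi=0$ otherwise. Then
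\[
\beta_f=\sum_i\beta_i^0T^i+(1+T)\Big((1+T)^{n+1}-T^{r-1}(1+T)^{n-r+2}-1-(n+1-r)T+\chi T^2\Big).
\]
\end{theo}

\paragraph{Proof}
By the splitting lemma, we may write $f=g(x_1,\dots,x_r)+x_{r+1}^2+\dots+x_n^2$ with $g\in\m^3$. Here $r\geq2$, because $f$ is not quasi homogeneous. We have $\fa=\m$, so $\fa_2=\cO$ by Proposition \ref{two}, and $\fc=\m$.

For $d\geq3$, Lemma \ref{H} and Proposition \ref{finite} give $P_{C_d}=\sum_{i\geq d}\binom{n+1}{i+1}T^i$ and $\epsilon_d=0$.

Let $d=2$. The kernel of $\psi:\Lambda E\to\Lambda(\m/\m^2)$ is generated by $e_0,\dots,e_r$, so $\cJ=e_0\wedge\dots\wedge e_r\wedge\Lambda E$. Hence $\epsilon_2=\chi$ and
\[
P_{C_2}=T(1+T)^n+\sum_{i\geq2}\tbinom{n+1}{i+1}T^i-T^r(1+T)^{n-r+1}.
\]

Let $d=1$. In the exact sequence $0\to\C\to\cO/J\to\cO/I\to0$, the first map is dual to $\cO/J\to\C$. So its image on $\Tor$ is $e_1\wedge\dots\wedge e_r\wedge\Lambda E'$. This gives $P_{\cO/I}=(1+T)^{n+1}-T^r(1+T)^{n-r+1}$, and therefore
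\[
P_{C_1}=\sum_{i\geq1}\tbinom{n+1}{i+1}T^i-T^{r-1}(1+T)^{n-r+1}.
\]

The theorem now follows from (\ref{q}), provided that $\epsilon_1=r$. If $v\in E'$ and $e_0\wedge v\in\cI_2$, then $\partial v\in\m\fa=\m^2$. So $\epsilon_1\leq r$. For $r=2$ we have $b_1(C_1)=\binom{n+1}2-1$, and Lemma \ref{der} gives $\epsilon_1\geq2$.

Let $r\geq3$ and $\m'=(x_1,\dots,x_r)$. For $i\leq r$, write $f_i=\sum_{l\leq r}b_{il}x_l$ with $b_{il}\in\m'$. Let $\Delta$ be the determinant of this matrix and $(b^*_{lj})$ its adjugate. By (b), $\Delta$ generates the socle of $\cO/J$, and so does $f$. Hence $f=c\Delta+\theta(f)$ for some $c\in\C^*$ and some vector field $\theta$. Put $e=e_0-\theta\in K_1$. The elements $z_l=x_le-c\sum_jb^*_{lj}e_j$ are cycles, and
\[
\partial(e\wedge e_i)=-\sum_lb_{il}z_l\in\m Z_1\qquad(1\leq i\leq r).
\]
It thus suffices to show that $\theta(0)=0$. We have $\Delta\in\m'$, and $\m'\Delta\subset\m'^2J$ because $r\geq3$. So $\ord\Delta>\ord J$ along every nonconstant arc, and by (c) the same holds for $\theta(f)$. If $\theta(0)\neq0$, then $J$ is generated by $\theta(f)$ and $n-1$ of the $f_i$. An arc on which these $f_i$ vanish gives a contradiction. $\square$

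\medskip
The germ $x_1^4+x_2^5+x_1^2x_2^3+x_3^2+\dots+x_n^2$ has $\mu=12$, $\tau=11$ and $r=2$. For this germ $\beta_1=\beta_1^0+1$. Its Betti numbers are $1,6,8,3$ if $n=2$, and $1,9,17,12,3$ if $n=3$.

\subsection{Lower bounds and quasi-homogeneity}

\begin{theo}\label{lower}
Let $f$ be an isolated singularity which is not quasi homogeneous.
\begin{enumerate}
\item $\beta_1\geq\beta_1^0+1$ and $\beta_2\geq\beta_2^0+n$. The first bound is attained for every $n$.
\item If $n=2$, then $\beta_0,\dots,\beta_3$ are at least $1,6,8,3$. If $n=3$, then $\beta_0,\dots,\beta_4$ are at least $1,9,17,12,3$. Both sequences are attained.
\item For $i\geq3$, we have $\beta_i\geq\beta_i^0-\frac{\mu-\tau}{\tau}\binom{n+1}i$.
\end{enumerate}
\end{theo}

\paragraph{Proof}
The statements of sharpness follow from the example above. We have $b_1(C_2)=\nu(H)\geq1$, so Lemma \ref{der} gives $q_1\geq q_1^0+1$. This is the bound on $\beta_1$. Next, (\ref{q}) and Proposition \ref{finite} give
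\begin{equation}\label{q2}
q_2\geq b_3(\cO/I)+b_1(H)+\tbinom{n+1}3-\dim\cJ_3+\epsilon_2 .
\end{equation}
Recall that $b_1(L)\geq n$ for every nonzero module $L$ of finite length.

\medskip\noindent\emph{The case $n=2$.}
Here $\epsilon_2=\dim\cJ_3$, so $q_2\geq3$. Together with $q_1\geq5$, this proves 1 and 2.

\medskip\noindent\emph{The case $n=3$.}
We know that $q_1\geq8$. To prove 1 and 2, we show that $q_2\geq9$ and $q_3\geq3$.

Put $\rho=\dim\psi(E)\leq4$ and $\sigma=\nu(\fc)-\rho=\nu(\fc/I)$. Lemma \ref{H} gives
\[
\dim\cJ_4=1,\qquad\dim\cJ_3=\rho,\qquad\epsilon_2=\dim\psi(E)/\C\psi(e_0).
\]
So $\sigma+\epsilon_2=\nu(\fc/(f))$. This number is at least $3$: if $\fc=(f,h_1,h_2)$, an arc in $h_1=h_2=0$ contradicts (c). The resolution of $H$ is dual to that of $\cO/\fc$, so $b_3(H)=1$, $b_2(H)=\nu(\fc)$ and $b_1(H)=\nu(\fc)+\nu(H)-1$. Similarly $b_3(\cO/I)=\nu(\omega)\geq2$. Now (\ref{q2}) gives $q_2\geq6+\sigma+\epsilon_2\geq9$.

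By Proposition \ref{finite}, $b_3(C_2)=\sigma$ and $b_3(C_3)+\epsilon_3=1+b_3(C'_3)$. Therefore
\[
q_3\geq\sigma+1+\sum_{d\geq3}b_3(C'_d).
\]
The Euler characteristic gives $b_2(\cO/I)=\nu(\omega)+3$, so $\dim\cI_2=3$ by (\ref{b1}). As $\cJ_2=0$, we have $H\neq\omega$. Hence $\fc\neq I$ and $\sigma\geq1$.

Suppose that $\fa_2\neq\cO$. Then $H_1(C'_d)\neq0$ for some $d\geq3$. If $b_3(C'_d)$ were zero, the minimal free complex of $C'_d$ would give this module of finite length a resolution of length one, which is impossible. So $q_3\geq3$.

Suppose that $\fa_2=\cO$. Then $\fc=\fa$, and $\cO/\fa$ is Gorenstein. We have to exclude $\sigma=1$. In that case $\nu(\fa)=\rho+1$ is $3$ or $5$, by (a). If it is $3$, then $\Tor(\cO/\fa)$ is an exterior algebra and $\rho=2$. So $\psi(\Lambda^2E)\neq0$, which contradicts $\cJ_2=0$. If it is $5$, then $f_0,\dots,f_3$ are independent in $\fa/\m\fa$. So $\nu(\omega)=2$ and $\epsilon_1=0$, and $b_1(C_1)+\epsilon_1=5$ contradicts Lemma \ref{der}.

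\medskip\noindent\emph{The case $n\geq4$.}
All contractions of an element of $\cJ_3$ lie in $\cI_2$. Hence $\cJ_3=0$ if $\cI_2=e\wedge U$, and $\cJ_3\subset\Lambda^3U$ if $\cI_2=\Lambda^2U$. In both cases $\dim\cJ_3\leq1$.

We also have $b_3(\cO/I)\geq\binom n3$. For $n=4$, this is $b_1(\omega)\geq4$. For $n\geq5$ we argue as in \cite{SW}. Since $\cI_3\wedge\cI_3=0$, the leading monomials of $\cI_3$ for a monomial order are pairwise intersecting $3$-subsets of a set with $n+1\geq6$ elements. By the Erd\H os--Ko--Rado theorem, there are at most $\binom n2$ of them. So $b_3(\cO/I)\geq\binom{n+1}3-\binom n2=\binom n3$.

Now (\ref{q2}) gives $q_2\geq q_2^0+n-1$, which completes the proof of 1.

\medskip\noindent\emph{Proof of 3.}
For a complex $C$, put $B_i(C)=b_i(C)+b_{i-1}(C)$. The two homology modules of $K$ have length $\tau$, so
\begin{equation}\label{len}
\dim H_i(C\otimes K)\leq\tau B_i(C).
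\end{equation}
Taking $C=\cO/I$, we get $B_i(C_1)=B_{i+1}(\cO/I)\geq\binom{n+1}{i+1}$.

For $C=K$, (\ref{len}) is an equality, because $K\otimes K\simeq K\otimes\Lambda E$. On the sequence $0\to K_{\leq d}\to K\to K/K_{\leq d}\to0$, the right-hand side of (\ref{len}) is additive and the left-hand side is subadditive. So equality also holds for $K/K_{\leq d}$, and hence for $Z_d[d]$ when $d\geq2$. In the exact sequence
\[
H_{i+1}(C'_d\otimes K)\to H_i(Z_d[d]\otimes K)\to H_i(C_d\otimes K),
\]
the first map factors through $H_{i+1}(\omega_d[1]\otimes K)=\omega_d\otimes\Lambda^iE$. It follows that
\[
B_i(C_d)\geq B_i(Z_d[d])-\tbinom{n+1}i\,\frac{\dim\omega_d}{\tau}.
\]
We sum over $d$ and use (\ref{q}) and Proposition \ref{finite}:
\[
\beta_i\geq\tbinom{n+1}{i+1}+(i-1)\tbinom{n+1}{i+1}+(i-2)\tbinom{n+1}{i}-\frac{\mu-\tau}{\tau}\tbinom{n+1}i .
\]
The first three terms add up to $\beta_i^0$. $\square$

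\medskip
Combining this with (\ref{qh}), we obtain the converse of Arcadias's theorem.

\begin{cor}
For an arbitrary isolated hypersurface singularity in $n\geq2$ variables, quasi-homogeneity is equivalent to $\beta_1=\beta_1^0$, and also to $\beta_2=\beta_2^0$. If $n\leq3$, it is equivalent to $\beta_i=\beta_i^0$ for any single $i$ with $1\leq i\leq n+1$.
\end{cor}

\emph{Remark: } It remains open whether $\beta_i>\beta_i^0$ for $n\geq4$ and $3\leq i\leq n+1$ whenever $f$ is not quasi homogeneous. In that range, Theorem \ref{lower} gives $\beta_i\geq\beta_i^0$ as soon as $(\mu-\tau)\binom{n+1}i<\tau$.

\end{document}
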